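\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\sz}{\mathsf n}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[Gaussian concentration of Wilson loops]{Gaussian concentration of Wilson loops around the master field on orientable closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
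Consider the Yang--Mills measure with group $U(N)$ or $SU(N)$ on a closed orientable surface of genus at least two. We prove that a Wilson loop deviates from the master field by $t$ with probability at most $2e^{-N^2t^2/C}$, for all $N$ and $t$, uniformly over loops of bounded length. This brings the convergence in probability proved by Dahlqvist to its optimal exponential order. The proof integrates by parts along vector fields which are built with Fox calculus and almost preserve the surface relation. For the Atiyah--Bott--Goldman measure, which is the limit of zero area, we prove that deviations also occur at the optimal speed $N^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two-dimensional Yang--Mills measure assigns to each loop $\ell$ of finite length on a Riemannian surface $\Sigma$ a random element $h_\ell$ of a compact group \cite{LevMHF}. For the groups $U(N)$ and $SU(N)$, Singer \cite{Singer} asked whether the Wilson loops $W_\ell=\frac1N\Tr h_\ell$ approach a deterministic function $\tau_\Sigma$, the master field, as $N\to\infty$. The answer is positive on the plane \cite{AS,LevMF}, the sphere \cite{DN} and the torus \cite{DLII}. For closed orientable surfaces of higher genus, the limit was conjectured by Dahlqvist and Lemoine \cite{DLII} and established by Dahlqvist \cite{Dah}, in the sense of convergence in probability.

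This law of large numbers does not say how unlikely a deviation is. On the plane, holonomies are words in independent Brownian motions, and concentration of measure gives Gaussian tails. On a closed surface they are conditioned on the surface relation, and that argument no longer applies. We show that its conclusion survives in genus at least two:
\[
\PP\big(|W_\ell-\tau_\Sigma(\ell)|\ge t\big)\le 2e^{-N^2t^2/C}\qquad\text{for all }N\text{ and }t.
\]
This one inequality gives fluctuations of order $1/N$, almost sure convergence, and an upper bound for large deviations at speed $N^2$.

The proof in \cite{Dah} builds on the work of Magee \cite{MagI,MagII}. It expands a second moment over highest weights and then over surfaces, and reaches general loops through the Makeenko--Migdal equations. We need moments of order up to $N^2$ and follow another route. We single out a handle with holonomies $A,B$, and integrate by parts along a vector field which moves $A$ and $B$ but hardly changes their commutator. Such fields exist because the free group is not amenable. The resulting loop equation is triangular in the number of passages through the handle.

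\section{Definitions and main results}

\subsection{Heat kernel on unitary groups}
Let $N\ge2$ and let $G$ be $U(N)$ or $SU(N)$. For a matrix $Z$, write $\tr Z=\frac1N\Tr Z$ and $|Z|=\tr(ZZ^*)^{1/2}$, and let $|Z|_\infty$ be the operator norm. The $L^q$ norm of a random variable is written $\|\cdot\|_q$. The Lie algebra of $G$ carries the inner product $N\Tr(XY^*)$, so that $X$ has length $N|X|$. Then $G$ has diameter at most $2\pi N$ and non-negative Ricci curvature, equal to $\frac12$ for $SU(N)$. The kernel of $e^{a\Delta/2}$ with respect to the Haar probability measure is
\[
p_a=\sum_{\alpha\in\hat G}d_\alpha e^{-a\mathfrak c_\alpha/2}\chi_\alpha,
\]
where $d_\alpha$, $\chi_\alpha$ and $\mathfrak c_\alpha$ are the dimension, character and Casimir number of $\alpha$. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite{BGL} Let $f$ be a real function of independent matrices with laws $p_{a_j}$, and let it be $l_j$-Lipschitz in the $j$-th matrix. Then $\EE e^{\lambda(f-\EE f)}\le \exp(\frac{\lambda^2}2\sum a_jl_j^2)$. Haar matrices of $SU(N)$ are allowed, and count as $a_j=2$.
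\item[(F2)] \cite{LY} For $0<a'<a$ and $x,y\in G$,
\[
p_a(y)\ge (a'/a)^{N^2/2}\,e^{-\operatorname{dist}(x,y)^2/(2(a-a'))}\,p_{a'}(x).
\]
\item[(F3)] For each $\lambda>0$, the sum $\zeta_N(\lambda)=\sum d_\alpha^{-\lambda}$ over $\widehat{SU(N)}$ tends to $1$ as $N\to\infty$; see \cite{GLM} and \cite[Appendix A]{Dah}. For each $a>0$, the sum $\sum e^{-a\mathfrak c_\alpha/2}$ is at most a constant $z(a)$, independent of $G$ and decreasing in $a$ \cite{DLI}.
\end{enumerate}

\subsection{Yang--Mills and Atiyah--Bott--Goldman measures}
Let $\Sigma$ be a closed orientable Riemannian surface of genus $g\ge2$ and area $T$. A \emph{map} is a finite graph embedded in $\Sigma$, whose edges have finite length and whose faces $f$ are discs, of areas $a_f$. Under the Yang--Mills probability measure $\PP$, the holonomies of its edges have density
\[
\mathcal Z^{-1}\prod_fp_{a_f}(h_{\partial f}),\qquad \mathcal Z=\sum_\alpha d_\alpha^{2-2g}e^{-T\mathfrak c_\alpha/2}\in[1,z(T)],
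\]
with respect to Haar measure. By \cite{LevMHF}, these laws are the marginals of a multiplicative process $(h_\gamma)$ indexed by paths of finite length. Moreover $h_{\ell_j}\to h_\ell$ in law when loops $\ell_j$ with the base point of $\ell$ converge to $\ell$ uniformly and in length.

Denote the holonomies of standard generators of $\pi_1(\Sigma)$ by $A,B$ and $U=(U_1,\dots,U_{2g-2})$, and put
\[
K=[A,B]=ABA^{-1}B^{-1},\qquad K'=([U_1,U_2]\cdots[U_{2g-3},U_{2g-2}])^{-1}.
\]
The law $\PP_T$ of $(A,B,U)$ has density $\mathcal Z^{-1}p_T(KK'^{-1})$. For $G=SU(N)$ it converges weakly, as $T\to0$, to the Atiyah--Bott--Goldman measure $\PP_0$, which is carried by $\{K=K'\}$ \cite{Sen}.

\subsection{Wilson loops and the master field}
Set $W_\ell=\tr h_\ell$. If $\ell$ is contractible, let $\tau_\Sigma(\ell)$ be the planar master field \cite{LevMF} evaluated at a lift of $\ell$ to the universal cover. Otherwise let $\tau_\Sigma(\ell)=0$.

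\begin{thm}[{\cite[Theorems 2.5 and 2.6]{Dah}}]\label{thm:Dah}
For every loop $\ell$ of finite length, $\EE|W_\ell-\tau_\Sigma(\ell)|\to0$ as $N\to\infty$.
\end{thm}

For a particular family of non-contractible loops, \cite[Theorem 4.3]{Dah} also gives $\EE|W_\ell|^2=O(N^{-2})$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $L>0$ there is $C=C(\Sigma,L)$ such that, for $G=U(N)$ or $SU(N)$, all $N\ge2$ and all loops $\ell$ of length at most $L$,
\[
\EE\exp\big(N^2|W_\ell-\tau_\Sigma(\ell)|^2/C\big)\le2.
\]
In particular $\PP(|W_\ell-\tau_\Sigma(\ell)|\ge t)\le2e^{-N^2t^2/C}$ for all $t\ge0$.
\end{thm}

Any abstract map with positive areas can be realised in a Riemannian surface, so the theorem also covers the discrete Yang--Mills measure. Our proof shows afresh that $W_\ell$ has a deterministic limit. It uses Theorem \ref{thm:Dah} only to identify that limit.

\begin{coro}\label{coro:main}
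Let all loops below have length at most $L$.
\begin{enumerate}
\item For any sets $\mathcal F_N$ of $e^{o(N^2)}$ loops, $\max_{\ell\in\mathcal F_N}|W_\ell-\tau_\Sigma(\ell)|\to0$ almost surely, however the different $N$ are coupled.
\item If a probability measure $\PP'$ has relative entropy $H$ with respect to $\PP$, then $\EE'|W_\ell-\tau_\Sigma(\ell)|^2\le C(H+1)/N^2$. Thus conditioning on an event of probability $e^{-o(N^2)}$ leaves the master field unchanged.
\item If $n\le N$ and $|\tau_\Sigma(\ell_i)|\ge b>0$ for $i\le n$, then
\[
\EE\Big|\prod_{i\le n}\frac{W_{\ell_i}}{\tau_\Sigma(\ell_i)}-1\Big|\le C(\Sigma,L,b)\frac nN.
\]
\end{enumerate}
\end{coro}

At zero area we obtain the same speed.

\begin{thm}\label{thm:ABG}
Let $G=SU(N)$ and let $w$ be a word in $A,B,U$ which is non-trivial in $\pi_1(\Sigma)$. For every $t>0$ there is $c>0$ such that $\PP_0(|\tr w|\ge t)\le2e^{-cN^2}$ for all $N\ge2$.
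\end{thm}

Magee \cite{MagII} proved that the mean of $\tr w$ under $\PP_0$ tends to $0$, and \cite[Theorem 4.3]{Dah} bounds its second moment by $O(N^{-2})$. The orders in Theorems \ref{thm:main} and \ref{thm:ABG} cannot be improved.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item If $\ell$ is a loop of a map and $t<|1-\tau_\Sigma(\ell)|$, then $\PP(|W_\ell-\tau_\Sigma(\ell)|\ge t)\ge e^{-CN^2}$, with $C$ independent of $N$.
\item Under $\PP_T$, including $T=0$ for $SU(N)$, the law of $A$ dominates a multiple of Haar measure which is independent of $N$. In particular $\EE|\tr A|^2\ge cN^{-2}$. For $U(N)$ and $t<\frac12$, we have $\PP_T(|\tr A|\ge t)\ge e^{-N^2(t^2+o(1))}$.
\end{enumerate}
\end{prop}

\begin{rmk}
Three things are not proved here. We do not show that $c$ can be taken proportional to $t^2$ in Theorem \ref{thm:ABG}. Our constant $C(\Sigma,L)$ is not polynomial in $L$. Finally, we bound large deviations but do not prove that a rate function exists.
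\end{rmk}

\subsection*{Outline of the paper}
Section \ref{sec:handle} states the main estimate for words and collects bounds which follow from a comparison with product measures. Such comparisons were used in \cite{DLI} for loops contained in a disc. We also need the quantum expander theorem of Hastings \cite{Has}.

Section \ref{sec:ibp} proves the main estimate. Schwinger--Dyson equations for unitary matrices are classical, see \cite{CGM,GN}, and our passage from an integration by parts formula to moment bounds is in the spirit of \cite{Cha}. The new ingredient is the choice of vector field.

Section \ref{sec:loops} passes from words to loops, by means of the lasso bases of \cite{LevMF}. Section \ref{sec:ABG} treats zero area. Its combination of concentration with a covering of band matrices is inspired by \cite{JKE}. Appendix \ref{app} deals with independent matrices.

\section{Decomposition along a handle}\label{sec:handle}

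\subsection{The word model}
Fix positive numbers $a_1,\dots,a_m$ with sum $T\le T_0$, and assume that $s:=a_1\le T/2$. Consider $G$-valued variables $A,B,U$ and $V=(V_1,\dots,V_m)$ subject to
\begin{equation}\label{eq:rel}
K=V_1\cdots V_mK'.
\end{equation}
In the \emph{word model}, $V_1$ is defined by \eqref{eq:rel} and the other variables have density $\mathcal Z^{-1}\prod_jp_{a_j}(V_j)$. Eliminating another $V_j$ gives the same law, which we denote by $\PP$.

Let $F$ be the free group on $A,B$, and $\Lambda$ the free group on the $U_i$ and $V_j$. We use the same symbol for a word $w$ and for its value, and set $W_w=\tr w$. For $x\in F$, let $\sz(x)$ be the reduced length. For $v\in\Lambda$, let
\[
\sz(v)^2=(n_U+n_1)^2+\sum_ja_jn_j^2,
\]
where $n_U$ counts the letters $U_i^{\pm1}$ of $v$ and $n_j$ counts its letters $V_j^{\pm1}$. This size is subadditive. A word of \emph{depth} $0$ is an element of $\Lambda$. A word of depth $k\ge1$ is an expression
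\[
w=u_1v_1\cdots u_kv_k,\qquad u_i\in F,\quad v_i\in\Lambda,
\]
and its size is $\sz(w)=\sum\sz(u_i)+\sum\sz(v_i)$. For a moment order $q$ we write
\[
\eps=\sqrt q/N,\qquad\bar\eps=\eps+\eps^2/\sqrt s.
\]

\begin{prop}\label{prop:main}
There is $q_0=q_0(s)$, and for each $k$ there are $C$ and $\nu$ depending only on $g,T_0,k$, with the following property. For every word $w$ of depth $k$, the limit $\tau(w)=\lim_N\EE W_w$ exists, and for all $N\ge2$ and $q\ge q_0$,
\[
\|W_w-\tau(w)\|_q\le C(1+\sz(w))^\nu\,\bar\eps.
\]
\end{prop}

Until the end of Section \ref{sec:ibp}, constants $C$ depend only on $g,T_0,k$, and $q\ge q_0$. The bound is trivial when $\eps$ is bounded below, so we may assume that $N$ exceeds a universal constant.

\subsection{Comparison with a product measure}
Define a reference law $\QQ$, under which $A,B$ and the $U_i$ are independent Haar matrices, independent of $V$. For $SU(N)$, the $V_j$ are independent with laws $p_{a_j}$. For $U(N)$, we take such $SU(N)$ matrices and multiply them by $e^{i\beta_j/N}$. Here the $\beta_j$ are independent centred Gaussian variables with variances $a_j$, conditioned on $\sum\beta_j\in2\pi\Z$.

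\begin{lem}\label{lem:density}
If $q_0(s)$ is large enough, then $\|f\|_q\le2\|f\|_{L^{2q}(\QQ)}$ for every function $f$ of $(U,V)$, and for every function $f$ of $(A,B,V)$. Under $\QQ$, the density of $V_1$ is at most $z(s)p_s$.
\end{lem}

\begin{proof}
A product of $h\ge1$ commutators of independent Haar matrices has density $\varrho_h=\sum d_\alpha^{1-2h}\chi_\alpha$ on $SU(N)$, by the formula of Frobenius. We have $\int\varrho_h^2\le\zeta_N(2)\le2$ and $p_T*\varrho_h\le z(T)$. Let $\varphi_a$ be the centred Gaussian density of variance $a$. The heat kernel of $U(N)$ is
\[
p_a(V)=2\pi\sum_{\beta:\,e^{i\beta}=\det V}\varphi_a(\beta)\,p_a^{SU(N)}(e^{-i\beta/N}V).
\]
Integrate out $(A,B)$, respectively $U$. The densities of $(U,V)$ and of $(A,B,V)$ with respect to their laws under $\QQ$ are then
\[
\vartheta\mathcal Z^{-1}\varrho_1(V_1\cdots V_mK')\qquad\text{and}\qquad\vartheta\mathcal Z^{-1}\varrho_{g-1}(K^{-1}V_1\cdots V_m).
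\]
Here $\vartheta=1$ for $SU(N)$, and $\vartheta=2\pi\sum_n\varphi_T(2\pi n)=\sum_ne^{-Tn^2/2}\le z(s)$ for $U(N)$. Under $\QQ$ and given the $\beta_j$, the arguments of $\varrho_1$ and $\varrho_{g-1}$ have as densities translates of $p_T*\varrho_{g-1}$ and $p_T*\varrho_1$. So both densities above have squared $L^2(\QQ)$ norm at most $2z(s)^3$, and the Cauchy--Schwarz inequality gives the first claim.

Under $\QQ$, the density of $\beta_1$ is $\varphi_s(\beta)\,2\pi\vartheta^{-1}\sum_n\varphi_{T-s}(2\pi n-\beta)$. By Poisson summation and $T-s\ge s$, it is at most $z(s)\varphi_s(\beta)$.
\end{proof}

We enlarge $q_0$ so that $z(s)^{1/q_0}\le2$.

\begin{lem}\label{lem:base}
Proposition \ref{prop:main} holds for $k=0$, with $\nu=4$. Moreover $\|W_x\|_q\le C\sz(x)^4\eps$ for every $x\in F\setminus\{1\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:density} we may work under $\QQ$. For $SU(N)$, apply Lemma \ref{lem:indep}. The limit is $0$ for $x\neq 1$ by asymptotic freeness \cite{Voi}.

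For $U(N)$, write each Haar matrix as a uniform phase times a Haar matrix of $SU(N)$. These phases cancel in the word unless some Haar letter has a non-zero exponent sum. In that case the limit is $0$, by invariance under the centre of $SU(N)$, and the phases do not affect the bound.

There remains a factor $e^{i\psi/N}$ with $\psi=\sum m_j\beta_j$ and $|m_j|\le n_j$. Given $\sum\beta_j=2\pi n$, the variable $\psi$ is Gaussian, with variance at most $\sz(v)^2$ and mean at most $2\pi|n|\sz(v)/\sqrt T$ in absolute value. The integer $n$ has weight proportional to $e^{-2\pi^2n^2/T}$, so $\EE_\QQ e^{\pi^2n^2/T}\le C$. Hence $\|\psi\|_{L^{2q}(\QQ)}\le C\sz(v)\sqrt q$.
\end{proof}

\subsection{Averaging over the handle}
The group algebra $\R F$ acts on matrices by $\xi\cdot Z=\sum_x\xi(x)\,xZx^{-1}$. Let
\[
\mu=\tfrac13(1+A+B)\in\R F,
\]
so that $\mu^r$ is the law of $r$ steps of a random walk on $F$. Let $\Phi$ be the gradient of $\log p_s$ at $V_1$. Thus the derivative of $\log p_s$ along $e^{\lambda X}V_1$ at $\lambda=0$ is $N^2\tr(X\Phi^*)$.

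\begin{lem}\label{lem:avg}
There are a universal $\theta<1$ and a random variable $0\le\delta\le5$ with $\|\delta\|_q\le C\eps$ such that the following hold for all $r\ge0$, with $\eta_r=\theta^r+\delta$.
\begin{enumerate}
\item[(a)] $|\mu^r\cdot H|\le C\eta_r|H|_\infty$ for every traceless matrix $H$.
\item[(b)] $\sum_x\mu^r(x)|\tr(x^{\pm1}Z)|^2\le C\eta_r|Z|^2$ for every matrix $Z$.
\item[(c)] If $\mathsf L$ is the adjoint of the action of $AB\mu^r$, then $\big\||\mathsf L\Phi|\big\|_q\le C(\theta^r+\eps)/\sqrt s$.
\end{enumerate}
\end{lem}

\begin{proof}
For independent Haar matrices $A,B$, the norm of $A+A^{-1}+B+B^{-1}$ acting on traceless matrices tends to $2\sqrt3$ in probability \cite{Has}; see also \cite{BC}. We have $4-2\sqrt3>\frac12$ and
\[
|\mu\cdot H|^2\le|H|^2-\tfrac19\big(|H-A\cdot H|^2+|H-B\cdot H|^2\big).
\]
Let $\theta^2=17/18$, and let $\mathcal G\subset U(N)^2$ be the set of pairs for which $\mu$ has norm at most $\theta$ on traceless matrices. For large $N$ it has Haar measure at least $\frac12$. Set
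\[
\delta=\frac1N+\min_{(A_0,B_0)\in\mathcal G}\big(|A-A_0|+|B-B_0|\big).
\]
This function is invariant under phases, is $\frac1N$-Lipschitz in each variable, and has median $\frac1N$ under $\QQ$. So $\|\delta\|_q\le C\eps$ by (F1) and Lemma \ref{lem:density}.

Let $\mathsf M$ and $\mathsf M_0$ be the actions of $\mu$ for $(A,B)$ and for a minimising pair. Both preserve traceless matrices, and
\begin{equation}\label{eq:telescope}
\mathsf M^r=\mathsf M_0^r+\sum_{j<r}\mathsf M_0^j(\mathsf M-\mathsf M_0)\mathsf M^{r-1-j}.
\end{equation}
The operator $\mathsf M$ contracts both $|\cdot|$ and $|\cdot|_\infty$, and $|(\mathsf M-\mathsf M_0)Z|\le\delta|Z|_\infty$. This gives (a).

The Hilbert--Schmidt norm of $\mathsf M-\mathsf M_0$ is at most $N\delta$. So \eqref{eq:telescope}, together with the contribution $1/N$ of scalar matrices, gives
\[
\Theta_r:=\frac1N\|\mathsf M^r\|_{HS}=\Big(\sum_{x,y}\mu^r(x)\mu^r(y)|W_{x^{-1}y}|^2\Big)^{1/2}\le C\eta_r.
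\]
Let $\Sigma_r=\sum\mu^r(x)|\tr(xZ)|^2$ and $M=\sum\mu^r(x)\overline{\tr(xZ)}\,x$. Then $\Sigma_r=\tr(MZ)\le|M||Z|$, and $|M|^2\le\Sigma_r\Theta_r$ by Cauchy--Schwarz. Hence $\Sigma_r\le\Theta_r|Z|^2$. Replacing $Z$ by $Z^*$ gives the other sign in (b).

For (c), Lemma \ref{lem:density} lets us assume that $(A,B)$ is Haar distributed and that $V_1$ is independent of it, with law $p_s$. Realise $V_1$ as the value at time $s$ of a Brownian motion on $G$, driven on the left by a Brownian motion $\Xi$ in the Lie algebra. Multiply its value at each time $u$ on the left by $e^{\lambda uX/s}$. This rotates the increments of $\Xi$ and adds the drift $\lambda X/s$. Differentiating the Cameron--Martin formula in $\lambda$ gives Bismut's identity $\Phi=-\EE[\Xi_s\mid V_1]/s$.

Given $(A,B)$, the operator $\mathsf L$ is a contraction with Hilbert--Schmidt norm $N\Theta_r$. By Gaussian concentration, the conditional $L^{2q}$ norm of $|\mathsf L\Xi_s|$ is at most $C\sqrt s(\Theta_r+\eps)$. Jensen's inequality concludes.
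\end{proof}

\section{Integration by parts using Fox calculus}\label{sec:ibp}

\subsection{Cocycles which almost fix the commutator}
For $e\in\{A,B\}$, the Fox derivative $\partial_e:F\to\R F$ is defined by $\partial_e(xy)=\partial_ex+x\,\partial_ey$ and $\partial_ee'=1_{e=e'}$ for $e'\in\{A,B\}$ \cite{Fox}. The element $\partial_ex$ is a signed sum of at most $\sz(x)$ prefixes of $x$, and $x-1=\sum_e\partial_ex\,(e-1)$. For $\omega=(\omega_A,\omega_B)\in(\R F)^2$ we write $\partial x\,\omega=\sum_e\partial_ex\,\omega_e$.

The ideal $\mathcal I$ of elements of $\R F$ whose coefficients sum to zero is a free right $\R F$-module with basis $A-1$, $B-1$. Let $\mathsf D:\mathcal I\to(\R F)^2$ be the isomorphism of right modules given by
\[
\mathsf D(A-1)=(0,BA),\qquad\mathsf D(B-1)=(-AB,0).
\]
Since $\partial_AK=1-ABA^{-1}$ and $\partial_BK=A-K$, we have
\begin{equation}\label{eq:D}
\partial K\,\mathsf D\xi=AB\,\xi\qquad\text{for all }\xi\in\mathcal I.
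\end{equation}

\begin{lem}\label{lem:flux}
Assume that $u\in F$ is not a power of $K$. There are $y^+,y^-\in F$ of length $\sz(u)+4$ and a non-zero integer $\phi$ such that, for every $R\ge1$, the pair $\omega=\mathsf D(\mu^R(y^+-y^-))$ satisfies $(\partial u\,\omega)(1)=\phi$.
\end{lem}

\begin{proof}
Let $I(y)=(\partial u\,\mathsf D(y-1))(1)\in\Z$. Then $(\partial u\,\mathsf D\xi)(1)=\sum_y\xi(y)I(y)$ for $\xi\in\mathcal I$. For $e\in\{A,B\}$,
\[
I(ey)-I(y)=(\partial u\,\mathsf D(e-1))(y^{-1}),
\]
and this vanishes if $\sz(y)>\sz(u)+2$. So when $\sz(y)\ge\sz(u)+3$, the value $I(y)$ depends only on the last $\sz(u)+3$ letters of $y$.

Suppose that $I$ equals a constant $I_0$ on the sphere of radius $\sz(u)+3$. Then $J=\sum_y(I(y)-I_0)y^{-1}$ is a finite sum, and $(\partial u\,\mathsf D\xi)(1)=(J\xi)(1)$ for all $\xi\in\mathcal I$. Replacing $\xi$ by its right translates gives $\partial u\,\mathsf D\xi=J\xi$. Choose $\xi$ with $\mathsf D\xi=(A-1,B-1)$. Then $u-1=J\xi$, and $K-1=AB\xi$ by \eqref{eq:D}. Thus $u-1=J(AB)^{-1}(K-1)$. Letting both sides act on the trivial coset in $\R[F/\langle K\rangle]$ shows that $u\in\langle K\rangle$, a contradiction.

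So $I$ takes different values at two points of that sphere. Multiply each of them on the left by $A$ or $B$, without cancellation, to obtain $y^+$ and $y^-$. Further left multiplications by $A$ and $B$ cause no cancellation. Hence $I$ is constant on the support of $\mu^Ry^+$, and on that of $\mu^Ry^-$. The lemma holds with $\phi=I(y^+)-I(y^-)$.
\end{proof}

\subsection{The divergence}
Let $k\ge1$, and assume Proposition \ref{prop:main} for all smaller depths, with an exponent $\nu'\ge4$. Fix a word $w=u_1v_1\cdots u_kv_k$ such that $u_1$ is not a power of $K$. Put $n=1+\sz(w)$ and $\nu=\nu'+3$. Fix $R\ge1$, and take $\omega$ and $\phi$ from Lemma \ref{lem:flux} for $u=u_1$. Let
\[
\xi_i=\partial u_i\,\omega,\qquad w_{<i}=u_1v_1\cdots u_{i-1}v_{i-1},\qquad w_{\ge i}=u_iv_i\cdots u_kv_k.
\]
Since
\[
\omega=\mathsf D(y^+-y^-)+\frac13\sum_{0\le r<R}(-AB,BA)\,\mu^r(y^+-y^-),
\]
each of $\omega_A$ and $\omega_B$ is a sum over $r<R$ of at most $Cn$ \emph{elementary terms} of order $r$. By this we mean terms $\lambda x_0\mu^ry_0$ with $|\lambda|\le1$ and $x_0,y_0\in F$ of length at most $Cn$. The same holds for each $\xi_i$, with $Cn^2$ terms.

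Freeze $U$ and $V_2,\dots,V_m$, and regard $V_1$ as a function of $(A,B)$ through \eqref{eq:rel}. For $X\in\mathfrak{su}(N)^2$, let $\Lie_X$ be the derivative along $(e^{\lambda X_A}A,e^{\lambda X_B}B)$. Extend it complex linearly to pairs $X$ of traceless matrices. With the notation $\partial x\cdot X=\sum_e\partial_ex\cdot X_e$, we have
\[
\Lie_Xx=(\partial x\cdot X)\,x\quad\text{for }x\in F,\qquad\Lie_XV_1=(\partial K\cdot X)\,V_1.
\]
Our vector field is
\[
Y=(\omega_A\cdot H,\ \omega_B\cdot H),\qquad H=w-W_w\,\mathrm{Id}.
\]
Its divergence $\dv Y$ is the trace of $X\mapsto\Lie_XY$ on pairs of traceless matrices. The conditional density of $(A,B)$ is proportional to the smooth positive function $p_s(V_1)$. So for every smooth function $f$,
\begin{equation}\label{eq:ibp}
\EE[f\,\mathcal D]=-N^{-2}\,\EE[\Lie_Yf],\qquad\text{where }\mathcal D=N^{-2}\big(\dv Y+\Lie_Y\log p_s(V_1)\big).
\end{equation}

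For $2\le i\le k$ and $x\in F$, the word $w_{<i}x$ is conjugate to a word of depth $i-1$, and $x^{-1}w_{\ge i}$ has depth $k-i+1$. Both depths are less than $k$. So we can define the number
\[
S_R=\sum_{i=2}^k\sum_x\xi_i(x)\,\tau(w_{<i}x)\,\tau(x^{-1}w_{\ge i}),
\]
which does not depend on $N$.

\begin{lem}\label{lem:div}
If $\eps\le1$, then $\|\mathcal D-\phi W_w-S_R\|_q\le Cn^\nu\Delta$, where
\[
\Delta=(1+s^{-1/2})\,\theta^R+\bar\eps\,(1+R^{\nu+1}\eps^{1/2}).
\]
\end{lem}

\begin{proof}
Call a random variable \emph{$r$-small} if its $L^q$ norm is at most
\[
C(n+r)^{\nu'}\bar\eps\,(\theta^{r/4}+\eps^{1/2}).
\]
A sum over $r<R$ of $C(n+r)^3$ such variables has norm at most $Cn^\nu\Delta$. We produce $r$-small variables with the following consequence of Lemma \ref{lem:avg}(b). For all numbers $c_x$ and matrices $Z$,
\begin{equation}\label{eq:bessel}
\sum_x\mu^r(x)|c_x|\,|\tr((x_0xy_0)^{\pm1}Z)|\le C\Big(\sum_x\mu^r(x)|c_x|^2\Big)^{1/2}\eta_r^{1/2}|Z|.
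\end{equation}
If the $c_x$ are random, the square root of the sum has $L^{2q}$ norm at most $\max_x\|c_x\|_{2q}$. Also $\|\eta_r^{1/2}\|_{2q}\le C(\theta^{r/2}+\eps^{1/2})$.

We also use that the map sending $Z$ to the traceless part of $Z_1ZZ_2$ has trace
\begin{equation}\label{eq:trace}
N^2\tr Z_1\tr Z_2-\tr(Z_1Z_2)
\end{equation}
on traceless matrices. The derivative in $\dv Y$ falls on $H$, through a block $u_i$ or a letter $V_1^{\pm1}$, or it falls on the action of $\omega$. We treat these three cases, and then the logarithmic term.

\emph{1. The blocks $u_i$.} The block $u_i$ contributes $w_{<i}(\partial u_i\cdot X)w_{\ge i}$ to $\Lie_Xw$. By cyclicity of the trace, its contribution to $\dv Y$ is the trace of the map sending $Z$ to the traceless part of $w_{<i}(\xi_i\cdot Z)w_{\ge i}$. By \eqref{eq:trace}, it contributes
\[
\sum_x\xi_i(x)\,W_{w_{<i}x}\,W_{x^{-1}w_{\ge i}}
\]
to $\mathcal D$, up to an error at most $Cn^2R/N^2$.

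Let $i=1$. The term $x=1$ is $\phi W_w$. The other terms from an elementary term of order $r$ add up to an $r$-small variable. This follows from \eqref{eq:bessel} and the bound on $W_x$ in Lemma \ref{lem:base}.

Let $i\ge2$. Write each product as $W'W''$, with limits $\tau'$ and $\tau''$, and use
\[
W'W''-\tau'\tau''=(W'-\tau')W''+\tau'(W''-\tau'').
\]
For an elementary term of order $r$, the words involved have size at most $C(n+r)$. The induction hypothesis and \eqref{eq:bessel} show that the first summand gives an $r$-small variable. Taking expectations in Lemma \ref{lem:avg}(b) and letting $N\to\infty$ gives
\[
\sum_x\mu^r(x)\,|\tau(w_{<i}x_0xy_0)|^2\le C\theta^r.
\]
So the second summand gives an $r$-small variable too. The products $\tau'\tau''$ add up to $S_R$.

\emph{2. The letters $V_1^{\pm1}$.} There are at most $n$ of them. Each contributes $\pm Z_1(\partial K\cdot X)Z_2$ to $\Lie_Xw$, with $Z_1,Z_2$ unitary. By \eqref{eq:D},
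\begin{equation}\label{eq:remainder}
\partial K\,\omega=AB\,\mu^R(y^+-y^-).
\end{equation}
As in case 1, the contribution to $\mathcal D$ is $\pm\sum_x(\partial K\,\omega)(x)\tr(Z_1x)\tr(x^{-1}Z_2)$, up to $2N^{-2}$. By Cauchy--Schwarz and Lemma \ref{lem:avg}(b), it is at most $C\eta_R$ in modulus.

\emph{3. The action of $\omega$.} For $x\in F$ and fixed $H$, the derivative of $x\cdot H$ is the Lie bracket of $\partial x\cdot X$ with $x\cdot H$. By \eqref{eq:trace}, a term $x$ of $\omega_e$ contributes $\sum_z\partial_ex(z)\,\mathsf B(z,x\cdot H)$ to $\mathcal D$, where
\[
\mathsf B(z,Z)=W_z\tr(z^{-1}Z)-W_{z^{-1}}\tr(zZ).
\]
Note that $\mathsf B(1,Z)=0$ and $\mathsf B(z,z\cdot Z)=\mathsf B(z,Z)$.

In an elementary term of order $r$, we average over $x=x_0e_1\cdots e_ry_0$, where the $e_l$ are independent and uniform in $\{1,A,B\}$. We have
\[
\partial_ex=\partial_ex_0+\sum_{l=1}^r1_{e_l=e}\,x_0e_1\cdots e_{l-1}+x_0e_1\cdots e_r\,\partial_ey_0.
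\]
This gives at most $C(n+r)$ terms $z$. In each of them, up to fixed factors on the left and right, $z$ and $z^{-1}x$ are independent walks of $i$ and $j$ steps, with $i+j\ge r-1$. Average first over the second walk. By Lemma \ref{lem:avg}(a), this replaces $z^{-1}x\cdot H$ by a matrix $Z$ which does not depend on $z$ and satisfies $|Z|\le C\eta_j$. Then apply \eqref{eq:bessel} to the first walk, with $c=|W_z|1_{z\ne1}$. Since $\eta_i^{1/2}\eta_j\le C\eta_{\lfloor r/2\rfloor}^{1/2}$, Lemma \ref{lem:base} shows that the result is $r$-small.

\emph{4. The logarithmic term.} Let $r=\lfloor R/2\rfloor$ and $Z=\mu^{R-r}(y^+-y^-)\cdot H$. By \eqref{eq:remainder},
\[
N^{-2}\Lie_Y\log p_s(V_1)=\tr\big((AB\mu^r\cdot Z)\,\Phi^*\big).
\]
This is at most $|Z|\,|\mathsf L\Phi|$ in modulus. By Lemma \ref{lem:avg}(a) and (c), its $L^q$ norm is at most $C(\theta^R+\eps^2)/\sqrt s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
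We argue by induction on $k$, starting from Lemma \ref{lem:base}. Suppose first that $u_1=K^j$. Then $|j|=\sz(u_1)/4$, and by \eqref{eq:rel} we may replace $u_1$ by $(V_1\cdots V_mK')^j\in\Lambda$. After a cyclic rotation, the word has depth $k-1$ and size at most $Cn$, and the induction hypothesis applies.

Otherwise Lemma \ref{lem:div} is available. Taking $f=1$ in \eqref{eq:ibp} gives $\EE\mathcal D=0$. Fix $R$ and $q=q_0$, and let $N\to\infty$. We obtain
\[
\limsup_N|\phi\,\EE W_w+S_R|\le Cn^\nu(1+s^{-1/2})\theta^R.
\]
As $R$ is arbitrary and $|\phi|\ge1$, the sequence $\EE W_w$ converges. Its limit $\tau(w)$ satisfies the same bound. With $\mathsf X=W_w-\tau(w)$, it follows that
\[
\|\mathcal D-\phi\mathsf X\|_q\le Cn^\nu\Delta.
\]

It is enough to treat even integers $q$ with $\eps\le1$. Let $R$ be the least positive integer with $\theta^R\le\eps^2$. Then $R\le C\log(2/\eps)$, so $\Delta\le C\bar\eps$. The word $w$ contains at most $Cn$ letters $A^{\pm1},B^{\pm1}$, counting those inside $V_1^{\pm1}$. By Lemma \ref{lem:avg}(a),
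\[
|\Lie_Y\mathsf X|+|\Lie_Y\overline{\mathsf X}|\le Cn(|Y_A|+|Y_B|)\le Cn^2\sum_{r<R}\eta_r.
\]
The right side has $L^q$ norm at most $Cn^2(1+R\eps)\le Cn^2$. Now apply \eqref{eq:ibp} to $f=|\mathsf X|^{q-2}\overline{\mathsf X}$. H\"older's inequality gives
\[
\|\mathsf X\|_q^q\le Cn^\nu\bar\eps\,\|\mathsf X\|_q^{q-1}+Cn^2\frac q{N^2}\|\mathsf X\|_q^{q-2}.
\]
Hence $\|\mathsf X\|_q\le Cn^\nu\bar\eps$. \qed

\section{Concentration around the master field}\label{sec:loops}

\begin{lem}\label{lem:geom}
Given $\Sigma$ and $L$, there are $s>0$ and $M$ with the following property. For every piecewise geodesic loop $\ell$ of length at most $L$, there are a word model with $a_1=s$ and total area $T$, and a word $w$ of depth and size at most $M$, such that $W_\ell$ and $W_w$ have the same law for all $N$.
\end{lem}

\begin{proof}
Here constants $C$ depend on $\Sigma$ and $L$.

\emph{Cutting the surface.} Fix a diffeomorphism from the hyperbolic surface of the regular $4g$-gon onto $\Sigma$. In the Klein model it gives a convex Euclidean polygon $P$ and a gluing map $P\to\Sigma$ which distorts lengths and areas by bounded factors. The image $\mathcal C$ of $\partial P$ consists of $2g$ standard generating loops.

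Choose finitely many vector fields which span every tangent plane of $\Sigma$. For $b$ in a small ball, let $\psi_b$ be the time-one flow of their linear combination with coefficients $b$. The maps $b\mapsto\psi_b(x)$ are uniformly submersive. So if $\ell$ and $\mathcal C$ are cut into arcs of length at most $\eta$, a given arc of $\ell$ meets the image of a given arc of $\mathcal C$ for a set of $b$ of measure at most $C\eta^2$. Sum over the $O(\eta^{-2})$ pairs, let $\eta\to0$ and use Fatou's lemma. We find $b$ such that $\ell$ visits $\psi_b(\mathcal C)$ at most $C$ times, and we replace $\mathcal C$ by this image. If there is no visit, we conjugate $\ell$ by a shortest geodesic from its base point to $\mathcal C$. The union of $\ell$ and $\mathcal C$ is now a map, and it lifts to a connected planar graph in $P$.

Cut $\ell$ at its visits to $\mathcal C$. Join the ends of each resulting arc to a fixed corner $o$ along $\partial P$. This gives loops $\gamma_1,\dots,\gamma_j$ in $P$, with $j\le C$ and total length at most $C$. Up to conjugation and backtracking, $\ell$ is the product of the $\gamma_i$, separated by words of length at most $8g$ in the generators.

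\emph{Lassos.} Weight each edge by the number of times the $\gamma_i$ traverse it. Let $n(f)$ be the distance from a face $f$ to the unbounded face in the weighted dual graph. Choose a spanning tree of the dual graph made of shortest paths to the unbounded face. The edges which it does not cross form a spanning tree of the planar graph.

Let $e_f$ be the first edge crossed on the way out from $f$, oriented with $f$ on its left. Let $\sigma_f$ be the loop at $o$ which runs along $e_f$ and otherwise stays in the latter tree. The $\sigma_f$ form a free basis of the fundamental group of the graph. Reading $\partial f$ from $e_f$ gives the lasso $\lambda_f=\sigma_f\prod\sigma_{f'}^{-1}$, with one factor for each child $f'$ of $f$. By induction, $\sigma_f$ is a product in which the lassos of $f$ and of its descendants each occur once. Therefore:
\begin{itemize}
\item the lassos form a free basis;
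\item $\partial P=\lambda_1\cdots\lambda_m$ for a suitable numbering of the faces;
\item $\lambda_f^{\pm1}$ occurs at most $n(f)$ times in all the $\gamma_i$ together.
\end{itemize}

For almost every point $(x,y)$ of $f$, the number $n(f)$ is at most the number $N_1(y)$ of visits of the $\gamma_i$ to the horizontal line through that point. Likewise it is at most the number $N_2(x)$ of visits to the vertical line. The integrals of $N_1$ and $N_2$ are at most the total length of the $\gamma_i$. Hence
\begin{equation}\label{eq:amp}
\sum_fa_f\,n(f)^2\le C\iint N_1(y)N_2(x)\,dx\,dy\le C.
\end{equation}

\emph{The law.} Let $V_f$ be the holonomy of $\lambda_f$. Give independent Haar values to the edges of the planar graph, and weight them by $\prod p_{a_f}(h_{\partial f})$. Since the lassos form a basis, the $V_f$ are then independent with laws $p_{a_f}$.

Next fix the values on $\partial P$, and integrate a continuous function of $V$ against this weight over the inner edges. By gauge invariance, the result is a continuous function of $h_{\partial P}$ alone. By the previous paragraph it is the integral against $\prod p_{a_f}(V_f)$ over $\{V_1\cdots V_m=h_{\partial P}\}$. On $\Sigma$ we have $h_{\partial P}=KK'^{-1}$, and $A,B,U$ are independent Haar matrices before weighting. So $(A,B,U,V)$ has the law of the word model, except that the condition on $a_1$ remains to be arranged.

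\emph{A large face.} We have $\sqrt{a_f}\le C\operatorname{length}(\partial f)$, so $\sum_f\sqrt{a_f}\le C$. Hence some face $f$ has $a_f\ge2s$, where $s>0$ depends only on $\Sigma$ and $L$. Write $V_f$ as a product of two letters with areas $s$ and $a_f-s$. Conjugate the first one by the product of the letters which precede it, so that it comes first in \eqref{eq:rel}. By the semigroup property and conjugation invariance of the heat kernel, the new variables follow a word model with $a_1=s$. By \eqref{eq:amp} we have $n(f)\le C$, and the word representing $\ell$ has bounded depth and size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell$ be piecewise geodesic. Lemma \ref{lem:geom} and Proposition \ref{prop:main} give a number $\tau$ with $|\tau|\le1$ and
\[
\|W_\ell-\tau\|_q\le C(\Sigma,L)\sqrt q/N
\]
for $q_0\le q\le N^2$. This bound is trivial for $q>N^2$, and extends to $1\le q<q_0$ by monotonicity. Expanding the exponential gives $\EE\exp(N^2|W_\ell-\tau|^2/C)\le2$ for a larger $C$.

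For a general $\ell$, take inscribed geodesic polygons $\ell_j$ converging to $\ell$. Their lengths are at most $L$. Along a subsequence, the corresponding numbers $\tau_j$ converge to some $\tau$. For each $N$, the variables $W_{\ell_j}$ converge in law to $W_\ell$, so the same inequality holds for $W_\ell-\tau$. Theorem \ref{thm:Dah} shows that $\tau=\tau_\Sigma(\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
Part (1) follows from a union bound and the Borel--Cantelli lemma. Part (2) follows from the inequality $\EE'f\le H+\log\EE e^f$. For (3), the sum $S=\sum_i|W_{\ell_i}/\tau_\Sigma(\ell_i)-1|$ satisfies $\|S\|_q\le Cn\sqrt q/N$. The quantity to be bounded is at most $\EE(e^S-1)\le\sum_{q\ge1}(Cn\sqrt q/N)^q/q!\le C'n/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) By (F2) and $p_{a/2}(1)\ge1$, we have $p_a\ge e^{-C(a)N^2}$ everywhere. By the Bishop--Gromov inequality, the ball of radius $\eta N$ about $1$ has Haar measure at least $(\eta/2\pi)^{N^2}$. So with probability at least $e^{-CN^2}$ all edge holonomies lie in this ball. For small $\eta$, this forces $W_\ell$ to be as close to $1$ as required.

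(2) For $T>0$, the density of $A$ is $\mathcal Z^{-1}\sum d_\alpha^{2-2g}e^{-T\mathfrak c_\alpha/2}|\chi_\alpha(A)|^2\ge\mathcal Z^{-1}$. For $SU(N)$ we have $\mathcal Z\le\zeta_N(2)$, so we may let $T\to0$. Under Haar measure, $\EE|\tr A|^2=N^{-2}$. The last claim follows from the large deviation principle of \cite{HP}, whose rate function equals $t^2$ at the spectral density $(1+2t\cos\theta)/2\pi$.
\end{proof}

\section{The Atiyah--Bott--Goldman measure}\label{sec:ABG}

Let $G=SU(N)$. The constant in Proposition \ref{prop:main} does not depend on $s$. At small area $T$, this yields a deviation rate much larger than $T$. We show that passing to zero area costs only a rate $O(T)$.

\begin{lem}\label{lem:ball}
For $0<\eta<1$ there is $C_\eta$ such that the following holds for each small $T>0$. With Haar probability tending to $1$ as $N\to\infty$, a matrix $K\in SU(N)$ satisfies
\begin{equation}\label{eq:ball}
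\int_{|Q-1|\le\eta}p_T(KQK^{-1}Q^{-1})\,dQ\ge e^{-C_\eta TN^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $V$ have law $p_{T/2}$ and be independent of the Haar matrix $K$. Write $VK=Q\Theta Q^{-1}$ with $\Theta$ diagonal. By Weyl's formula, we may assume that, given $K$, the pair $(Q,\Theta)$ has density
\[
\psi_\Theta(Q)=p_{T/2}(Q\Theta Q^{-1}K^{-1})
\]
with respect to $dQ\,d\Theta$. Here $d\Theta$ is the law of the eigenvalues of a Haar matrix.

The matrices $K^iVK^{-i}$ are asymptotically free \cite{Voi,Bia}, so $\tr((VK)^jK^{-j})\to e^{-jT/4}$ in probability for each $j\ge1$. Let $Q_{ab}$ be the entries of $Q$ between eigenbases of $K$ and of $\Theta$, and let $\phi_{ab}\in[0,\pi]$ be the angle between the two corresponding eigenvalues. Then
\[
\frac1N\sum_{a,b}|Q_{ab}|^2(1-\cos j\phi_{ab})\le\frac{jT}4+o(1).
\]
Average this over $1\le j\le J$, where $J=\lfloor\eta^2/(16T)\rfloor$. The average of $\cos j\phi$ is at most $\frac12$ when $\phi\ge2\pi/J$. Let $E$ be the space of matrices whose entries vanish when $\phi_{ab}\ge2\pi/J$. With probability tending to $1$, the matrix $Q$ is therefore within distance $\sqrt{JT}\le\eta/4$ of $E$.

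The spectrum of $K$ is asymptotically uniform. So with probability tending to $1$, the real dimension of $E$ is at most $6N^2/J$ for all $\Theta$. The set $\mathcal B_\Theta$ of $Q$ within $\eta/4$ of $E$ can then be split into at most $M=(12/\eta)^{6N^2/J}$ sets of diameter at most $\eta$. Also $\int\!\int_{\mathcal B_\Theta}\psi_\Theta(Q)\,dQ\,d\Theta\ge\frac12$ for a set of $K$ whose probability tends to $1$.

By the semigroup property,
\[
p_T(KQK^{-1}Q^{-1})=\iint\psi_\Theta(Q_1)\psi_\Theta(Q^{-1}Q_1)\,dQ_1\,d\Theta.
\]
Hence, by Cauchy--Schwarz, the left side of \eqref{eq:ball} equals
\[
\int\!\!\iint_{|Q_1-Q_2|\le\eta}\psi_\Theta(Q_1)\psi_\Theta(Q_2)\,dQ_1\,dQ_2\,d\Theta\ge\frac1M\int\Big(\int_{\mathcal B_\Theta}\psi_\Theta\Big)^2d\Theta\ge\frac1{4M}.\qedhere
\]
\end{proof}

Fix a word $w$ as in Theorem \ref{thm:ABG}, of length $n$, and fix $0<t\le1$. Write $W(A,B,U)=\tr w$ and $Q\cdot U=(QU_iQ^{-1})_i$. Let $\mathcal S$ be the set of $(A,B,U)\in G^{2g}$ such that
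\[
K=QK'Q^{-1}\quad\text{and}\quad|W(A,B,Q\cdot U)|\ge t\qquad\text{for some }Q\in G.
\]
Let $\mathcal S^\delta$ be the set of tuples which are within $\delta$ of a tuple of $\mathcal S$ in each coordinate, for the norm $|\cdot|$. The next lemma says that, for typical independent matrices on the two sides of the surface, no gluing makes the trace large.

\begin{lem}\label{lem:rigid}
There are $\delta,c>0$ such that $\Haar(\mathcal S^\delta)\le2e^{-cN^2}$ for large $N$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:main} with $T_0=1$, $m=2$, $a_1=a_2=T/2$ and $q=T^{2/3}N^2$. Here $\tau(w)=0$ by Theorem \ref{thm:Dah}, and $\bar\eps\le3T^{1/6}$. By Markov's inequality, for each small $T$ and then all large $N$,
\begin{equation}\label{eq:smallarea}
\PP_T(|W|\ge t/2)\le e^{-T^{2/3}N^2}.
\end{equation}

Let $\mathcal S'$ be the set of tuples for which some $Q_0$ satisfies
\[
|K-Q_0K'Q_0^{-1}|\le T^3\quad\text{and}\quad|W(A,B,Q_0\cdot U)|\ge3t/4.
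\]
Take such a tuple, and let $|Q-1|\le\eta:=t/(8n)$. Then $|W(A,B,QQ_0\cdot U)|\ge t/2$.

In $SU(N)$ we have $\operatorname{dist}(x,y)\le CN|x-y|^{1/2}$. Indeed, the principal arguments of the eigenvalues of $xy^{-1}$ add up to $2\pi j$ with $|j|\le N|x-y|$, and it suffices to shift $|j|$ of them by $2\pi$. So (F2), with $T'=T-T^2$, gives
\[
p_T\big(K(QQ_0)K'^{-1}(QQ_0)^{-1}\big)\ge e^{-CTN^2}p_{T'}(KQK^{-1}Q^{-1}).
\]
Call $K$ good if it satisfies \eqref{eq:ball} at time $T'$. The Haar law of $U$ is invariant under conjugation, so
\begin{align*}
\mathcal Z\,\PP_T(|W|\ge t/2)&=\int1_{|W(A,B,Q\cdot U)|\ge t/2}\;p_T(KQK'^{-1}Q^{-1})\,dQ\,dA\,dB\,dU\\
&\ge e^{-C'_\eta TN^2}\Haar(\mathcal S'\cap\{K\text{ good}\}).
\end{align*}
We have $\mathcal Z\le2$ for large $N$. The commutator $K$ is good with probability tending to $1$, because its density $\varrho_1$ is bounded in $L^2$. Fix $T$ so small that \eqref{eq:smallarea} holds and $C'_\eta T<T^{2/3}$. Then $\Haar(\mathcal S')\to0$.

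For small $\delta$ we have $\mathcal S^{2\delta}\subset\mathcal S'$. So the distance to $\mathcal S$ has median at least $2\delta$ for large $N$, and (F1) concludes.
\end{proof}

Under $\PP_0$ the matrices $K$ and $K'$ have the same spectrum, so we cannot compare with Haar measure directly. A small amount of noise removes this constraint at negligible cost. Sample $(A,B,U)$ from $\PP_0$, and conjugate $U$ by an independent Haar matrix. Then multiply $A$ and $B$ by independent matrices with law $p_\sigma$. Call the resulting law $\mathbb M_\sigma$.

\begin{lem}\label{lem:smooth}
For fixed $\sigma>0$, the law $\mathbb M_\sigma$ has a density whose $L^2$ norm is at most $e^{o(N^2)}$.
\end{lem}

\begin{proof}
Let $f_\alpha(A,B)$ be the convolution of $\chi_\alpha([A,B])$ with $p_\sigma$ in each variable. Starting from $\PP_T$ instead of $\PP_0$, the same construction gives the density
\[
\mathcal Z^{-1}\sum_\alpha e^{-T\mathfrak c_\alpha/2}f_\alpha(A,B)\,\overline{\chi_\alpha(K')}.
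\]
By weak convergence, it is enough to bound $\sum_\alpha\|f_\alpha\|_2\|\chi_\alpha(K')\|_2$, where the norms are taken under Haar measure.

Let $m_\beta$ be the multiplicity of $\beta$ in $\alpha\otimes\bar\alpha$. Then $m_\beta=\int|\chi_\alpha|^2\overline{\chi_\beta}\le d_\beta$, and $m_\beta=0$ if $d_\beta>d_\alpha^2$. Fix $0<\lambda<\frac13$. By the formula of Frobenius and (F3), for large $N$ the squared norms of $\chi_\alpha(K)$, $\chi_\alpha(K')$ and hence $f_\alpha$ are at most
\[
\sum_\beta m_\beta/d_\beta\le\zeta_N(\lambda)\,d_\alpha^{2\lambda}\le2d_\alpha^{2\lambda}.
\]

For a second bound, write $f_\alpha(A_0,B_0)=\Tr(\mathsf A\mathsf B)$, with the following operators on the endomorphisms of the representation $\alpha$:
\[
\mathsf A=\int p_\sigma(A_0^{-1}A)\Ad_{\alpha(A)}dA,\qquad\mathsf B=\int p_\sigma(B_0^{-1}B)\,\alpha(B)\Tr(\alpha(B)^*\,\cdot\,)\,dB.
\]
The trace norm of $\mathsf A$ is $\sum m_\beta d_\beta e^{-\sigma\mathfrak c_\beta/2}\le p_\sigma(1)$. By Schur orthogonality, $0\le\mathsf B\le p_\sigma(1)/d_\alpha$. Integrating (F2) over $y$ gives $p_\sigma(1)^2\le e^{C_\sigma N^2}$. Thus $|f_\alpha|\le e^{C_\sigma N^2}/d_\alpha$.

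Combining the two bounds gives $\|f_\alpha\|_2\le\sqrt2\,d_\alpha^{\lambda}(e^{C_\sigma N^2}/d_\alpha)^{3\lambda}$. So our sum is at most $2\zeta_N(\lambda)e^{3\lambda C_\sigma N^2}$, and $\lambda$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ABG}]
Take $\delta$ and $c$ from Lemma \ref{lem:rigid}. A matrix $V$ with law $p_\sigma$ satisfies $\EE|V-1|^2\le\sigma$. So for $\sigma=\delta^2/4$, both noises are within $\delta$ of the identity with probability at least $\frac12$. By Cauchy--Schwarz and Lemma \ref{lem:smooth},
\[
\PP_0(|W|\ge t)\le2\,\mathbb M_\sigma(\mathcal S^\delta)\le e^{o(N^2)}\Haar(\mathcal S^\delta)^{1/2}\le e^{-cN^2/3}
\]
for large $N$. Decreasing the constant covers the remaining $N$.
\end{proof}

\appendix
\section{Words in independent matrices}\label{app}

We need a rate of convergence which is polynomial in the size of the word. The interpolation between dimensions used below follows Parraud \cite{Par}; see \cite{CDK} for a related argument.

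\begin{lem}\label{lem:indep}
Let $v$ be a word in independent matrices of $SU(N)$. Assume that it has $n_U$ Haar distributed letters, and that its other letters are matrices with laws $p_{a_j}$, occurring $n_j$ times. Let $\sigma^2=n_U^2+\sum a_jn_j^2$. Then $\tau(v)=\lim\EE\tr v$ exists, and $\|\tr v-\tau(v)\|_q\le C(1+\sigma)^4\sqrt q/N$ for all $q\ge1$, with a universal $C$.
\end{lem}

\begin{proof}
For any matrix $Z$, the function $\tr(Zv)$ is $n_j|Z|/N$-Lipschitz in a matrix which occurs $n_j$ times. By (F1), $\|\tr v-\EE\tr v\|_q\le C\sigma\sqrt q/N$. It remains to compare the means in dimensions $N$ and $lN$, for every integer $l\ge1$.

Suppose first that there is no Haar letter and that the group is $U(N)$. Take independent Brownian motions $V_j$ on $U(N)$ and $V_j'$ on $U(lN)$. For $0\le u\le1$, let $\Psi(u)$ be the mean normalised trace of $v$ at the matrices
\[
(V_j(ua_j)\otimes\mathrm{Id}_l)\,V_j'((1-u)a_j).
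\]
An orthonormal basis $(X_i)$ of $\mathfrak u(N)$ satisfies $\sum X_iZX_i=-\tr(Z)\mathrm{Id}$. Let $\mathcal E$ be the normalised partial trace over the first tensor factor. Then $\Psi'(u)$ is a sum, over $j$ and over pairs of occurrences of the $j$-th letter, of terms
\[
\pm a_j\,\EE\big[\tr(\mathcal EZ_1\,\mathcal EZ_2)-\tr Z_1\tr Z_2\big].
\]
Here $Z_1$ and $Z_2$ are the two words into which the pair cuts $v$. Each term is at most $a_j\EE[\,|\mathcal EZ_1-\tr Z_1|\,|\mathcal EZ_2-\tr Z_2|\,]$ in modulus.

Let $(E_b)$ be a basis of traceless $l\times l$ matrices, orthonormal for $|\cdot|$. Then
\[
|\mathcal EZ_i-\tr Z_i|^2=\sum_b|\tr((\mathrm{Id}_N\otimes E_b^*)Z_i)|^2.
\]
Given the $V_j$, each of these $l^2-1$ traces is centred, because the $V'_j$ are invariant under conjugation by $\mathrm{Id}_N\otimes U(l)$. By (F1), each has variance at most $2\sigma^2/(lN)^2$. Hence $|\Psi(1)-\Psi(0)|\le C\sigma^4/N^2$.

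A Brownian motion on $U(N)$ is one on $SU(N)$ times an independent phase $e^{i\beta/N}$, with $\beta$ a real Brownian motion. So passing to $SU(N)$ changes the mean by at most $\sigma^2/N^2$.

In general, replace each Haar matrix, in both dimensions, by a matrix with law $p_a$, where $a=4\log N$. Since the Ricci curvature is $\frac12$, the heat semigroup at time $a$ multiplies Lipschitz constants by at most $e^{-a/4}$. So this replacement changes each mean by at most $Cn_U/N$. It multiplies $\sigma^2$ by at most $1+a$. The means in dimensions $N$ and $lN$ therefore differ by at most $C(1+\sigma)^4/N$. Comparing dimensions $N$ and $N'$ through $NN'$ shows that the means converge at this rate.
\end{proof}

\end{document}
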